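# Optimal rates require many messages: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asi, Feldman, Nelson, Nguyen, Talwar and Zhou gave a lower bound of $\Omega(\min(d,n\varepsilon^2)/\log n)$ messages per user for unbiased or summation protocols that add $n$ unit vectors with optimal error in the shuffle model of differential privacy. We give a self-contained proof of about one page. It bounds one quantity from above and below: the error with which a user's messages determine that user's input. It treats all dimensions at once, with no symmetrization, packing, Kashin representation or dimension reduction. The original statement omits a necessary condition, namely that the target error must beat a trivial one-message protocol. Our proof works up to exactly that threshold. A separate short argument extends the bound to arbitrary analyzers.

## 1. The theorem

### The model

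Each of $n$ users holds a vector $v_i\in\mathbb S^{d-1}$ and independently produces a random multiset $\mathcal R(v_i)$ of $k\ge1$ messages. The *transcript* $W$ is the multiset of all $nk$ messages. The protocol is *$(\varepsilon,\delta)$-private* if
$$\Pr[W\in F]\le e^\varepsilon\Pr[W'\in F]+\delta$$
for every event $F$, whenever $W$ and $W'$ come from inputs that differ in one user.

A possibly randomized analyzer computes an output $A\in\mathbb R^d$ from $W$. The *error* of the protocol is the supremum over inputs of $\mathbb E\|A-\sum_i v_i\|^2$. The protocol is *unbiased* if $\mathbb EA=\sum_i v_i$ for all inputs. It is a *summation protocol* if the messages lie in $\mathbb R^d$ and $A$ is their sum. All sets and maps are assumed measurable.

### What was known

The main theorem of Asi et al. [1, Theorem 1.2, proved as Theorems 2.1 and 2.5] says the following. For $\varepsilon\le1$, an unbiased or summation $(\varepsilon,\delta)$-private protocol with error $O(d/\varepsilon^2)$ has
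$$k=\Omega\left(\frac{\min(d,n\varepsilon^2)}{\log n}\right).\tag{$*$}$$

For $d\ll n\varepsilon^2$, their proof combines a packing argument with two reconstruction attacks. One attack is analyzed by rotational symmetrization and the other by a martingale decomposition. For larger $d$, it builds a new protocol in lower dimension, using Kashin representations, randomized rounding and a second symmetrization. This reduction is carried out once for each class of protocols.

I know of no other proof of $(*)$. Earlier lower bounds in terms of the number of messages [2, 3] concern other problems. The later sharp bounds of Takagi and Liew [4] concern a single message.

### A necessary condition

Consider the folklore "name and shame" protocol. Each user sends the single message $cv_i$ with probability $\delta$, and sends $0$ otherwise. The analyzer adds the messages. Changing an input changes the law of one message by at most $\delta$ in total variation, so the protocol is $(0,\delta)$-private. Its error, squared bias plus variance, is
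$$n^2(1-c\delta)^2+nc^2\delta(1-\delta).$$
The choice $c=1/\delta$ makes it unbiased, and $c=n/(n\delta+1-\delta)$ minimizes its error. The resulting error $\Delta_0$ is given by
$$\frac n{\Delta_0}=\frac{\delta}{1-\delta}\quad\text{(unbiased)},\qquad\qquad \frac n{\Delta_0}=\frac{\delta}{1-\delta}+\frac1n\quad\text{(summation)}.\tag{1}$$
For unbiased protocols with $\delta=0$ we set $\Delta_0=\infty$.

So $(*)$ cannot hold for all parameters. For example, if $\varepsilon=1$, $\delta=1/n$ and $d=n^2$, one message gives an unbiased summation protocol with error below $d/\varepsilon^2$. The target error must be smaller than $\Delta_0$, and this is the only condition we add.

### The result

**Theorem 1.** *Let $\varepsilon\ge0$ and $0\le\delta<1$. Suppose an unbiased or summation $(\varepsilon,\delta)$-private protocol has error at most $\Delta$, where $0<\Delta<\Delta_0$. Put $\gamma=1-\Delta/\Delta_0$. Then*
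$$k\ln(en)+\varepsilon+\ln\frac e{1-\delta}\ \ge\ \frac{d-1}{2}\,\ln\left(1+\gamma(1-\delta)\frac n\Delta\right).\tag{2}$$
*In particular, if $0<\varepsilon\le1$ and $\Delta=Cd/\varepsilon^2$ with $C\ge1$, then*
$$k\ \ge\ \frac{\gamma}{64C}\cdot\frac{\min(d,n\varepsilon^2)}{\ln(en)}.\tag{3}$$

Thus $(*)$ holds whenever the target error is a constant factor below $\Delta_0$. If the target error is $\Delta_0$ or more, one message suffices.

### What is new

The main contribution is the proof. The argument of [1] reconstructs an input to squared distance $\Delta/n$. This says nothing once $\Delta\ge n$, which is why a dimension reduction is needed there. We instead *shrink the estimate towards zero*. For an unbiased protocol this gives squared distance $\Delta/(n+\Delta)$, which is always below the trivial value $1$. A bound on the area of a spherical cap detects even this small gain.

The sharp threshold $\Delta_0$ and the trade-off (2) come out of the same computation. Theorem 2, on arbitrary analyzers, is an additional result and is not used in the proof of Theorem 1.

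The ingredients have precedents. The counting lemma below is a form of the domination lemma of Chen, Ghazi, Kumar and Manurangsi [2], and the same counting underlies the attacks in [1]. Balle, Bell, Gascón and Nissim [5] used posterior means for single-message lower bounds, as does [1, Appendix B]. Shrinkage and cap estimates appear in lower bounds for vector compression [6, 7]. We use no result of these papers as a black box.

## 2. Proof of Theorem 1

Put $K=e^\varepsilon(en)^k$. Privacy enters only through the following lemma.

**Lemma.** *Let $V$ be any random unit vector and let $M=\mathcal R(V)$. Assign to each multiset $m$ of $k$ messages a set $G(m)$ of inputs such that $\Pr[V\in G(m)]\le q$. Then $\Pr[V\in G(M)]\le Kq+\delta$.*

*Proof.* Fix an input $w$, and let $W_v$ be the transcript on $(v,w,\dots,w)$. For a transcript $W$, let $G^*(W)$ be the union of $G(m)$ over the $\binom{nk}{k}\le(en)^k$ choices $m$ of $k$ messages from $W$. The first user's messages are one such choice, so for every $v$,
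$$\Pr[v\in G(\mathcal R(v))]\le\Pr[v\in G^*(W_v)]\le e^\varepsilon\Pr[v\in G^*(W_w)]+\delta.$$
Average over $v$ drawn from the law of $V$, independently of $W_w$. By the union bound, the last probability averages to at most $(en)^kq$. ∎

The theorem is trivial for $d=1$, so let $a=(d-1)/2>0$. Take $V$ uniform on the sphere and $M=\mathcal R(V)$. Define
$$f(M)=\mathbb E[V\mid M],\qquad D=\mathbb E\|V-f(M)\|^2 .$$

### Step 1. Privacy makes $D$ large

For every $y\in\mathbb R^d$ and $r>0$,
$$\Pr[\|V-y\|\le r]\le r^{d-1}.$$
Indeed, this cap lies on the boundary of the convex set $B(0,1)\cap B(y,r)$. Surface area is monotone under inclusion of convex sets, so the cap has at most the area of a sphere of radius $r$.

Apply the lemma with $G(m)=\{v:\|v-f(m)\|^2\le t\}$ and $q=t^a$. It gives
$$\Pr[\|V-f(M)\|^2>t]\ge1-\delta-Kt^a.$$
Integrate up to the point $T$ where $KT^a=1-\delta$, and use $a/(a+1)\ge e^{-1/a}$:
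$$D\ \ge\ \int_0^T(1-\delta-Kt^a)\,dt\ =\ (1-\delta)\,T\,\frac a{a+1}\ \ge\ (1-\delta)\left(\frac{1-\delta}{eK}\right)^{1/a}.\tag{4}$$

### Step 2. Accuracy makes $D$ small

We use the fact that a conditional expectation minimizes mean squared error.

*Unbiased protocols.* Give the users independent uniform inputs $V_i$, with messages $M_i$, and let $S=\sum_iV_i$. Then $\mathbb E[S\mid M_1,\dots,M_n]=\sum_if(M_i)$, and the residuals $V_i-f(M_i)$ are independent and centered. For any scalar $\lambda$, the vector $\lambda A$ is a competing estimate of $S$ from the messages. Hence
$$nD=\mathbb E\Big\|S-\sum_if(M_i)\Big\|^2\le\mathbb E\|S-\lambda A\|^2\le(1-\lambda)^2n+\lambda^2\Delta .$$
The last step uses $\mathbb E\|S\|^2=n$ and unbiasedness, which gives $\mathbb E\langle S,A-S\rangle=0$. Taking $\lambda=n/(n+\Delta)$ yields
$$\frac1D\ge1+\frac n\Delta .\tag{5}$$

*Summation protocols.* Give all users the same uniform input $V$, and let $Y_i$ be the sum of user $i$'s messages. Write $Y_i=\alpha V+Z_i$ with $\alpha=\mathbb E\langle Y_i,V\rangle$, so that $\mathbb E\langle Z_i,V\rangle=0$. Put $\sigma^2=\mathbb E\|Z_i\|^2$. The $Z_i$ are i.i.d. given $V$, so $\mathbb E\langle Z_i,Z_j\rangle\ge0$. Therefore
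$$\Delta\ge n^2(1-\alpha)^2+n\sigma^2,\qquad D\le\min_\lambda\mathbb E\|V-\lambda Y_1\|^2=\frac{\sigma^2}{\alpha^2+\sigma^2}.$$
Here $\alpha\ne0$ because $\Delta<\Delta_0\le n^2$, and then $\sigma\neq0$ by (4). By Cauchy–Schwarz,
$$1=\big((1-\alpha)+\alpha\big)^2\le\Delta\left(\frac1{n^2}+\frac{\alpha^2}{n\sigma^2}\right).$$
It follows that
$$\frac1D\ge1+\frac{\alpha^2}{\sigma^2}\ge1+\frac n\Delta-\frac1n.\tag{6}$$

### Step 3. Compare the bounds

By (1), both (5) and (6) say that
$$\frac{1-\delta}D\ge1+(1-\delta)\left(\frac n\Delta-\frac n{\Delta_0}\right)=1+\gamma(1-\delta)\frac n\Delta .$$
By (4), the left side is at most $(eK/(1-\delta))^{1/a}$. Taking logarithms gives (2).

Now let $\Delta=Cd/\varepsilon^2\ge1$. Since $\Delta<\Delta_0$, (1) gives $1/(1-\delta)\le1+n/\Delta\le en$. So the left side of (2) is at most $4k\ln(en)$, and
$$(1-\delta)\frac n\Delta\ge\frac n{n+\Delta}\ge\frac12\min\left(1,\frac n\Delta\right).$$
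We have $a\ge d/4$, and $\ln(1+x)\ge x/2$ on $[0,1]$. Hence the right side of (2) is at least
$$\frac{\gamma d}{16}\min\left(1,\frac n\Delta\right)\ge\frac{\gamma}{16C}\min(d,n\varepsilon^2).$$
This proves (3). ∎

## 3. Comparison with the original statement

**Parameter ranges.** The factor $\gamma$ is a constant in the usual settings:

- For unbiased protocols with $\delta=0$, we have $\gamma=1$ in every dimension.
- If $n\ge2$, $\delta\le1/n$ and $\Delta\le n^2/6$, then $\gamma\ge1/2$. For comparison, always outputting $0$ has error $n^2$.
- If $\delta\le1/2$ and $\Delta\le n/100$, then $\gamma\ge0.98$. This contains the range of the packing argument in [1].

**Why the condition is absent from [1].** The dimension reductions there (Propositions A.1 and A.3) bound a rounding error by $8n/d'$, where $d'$ is the reduced dimension. Summed over all $2d'$ coordinates, that error is in fact $\Theta(n)$ and exceeds the $n/100$ allowed by the packing argument. Theorem 1 therefore also repairs the high-dimensional case.

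**A stronger bound in low dimension.** Fix $C$ and $\eta>0$. Suppose $\varepsilon\le1$, $\delta\le1/2$, $\Delta=Cd/\varepsilon^2$ and $d\le n^{1-\eta}\varepsilon^2$. Then $n/\Delta\ge n^\eta/C$, so for large $n$, (2) gives $k=\Omega(d)$ in place of $\Omega(d/\log n)$.

## 4. Arbitrary analyzers

For small $\delta$, the restriction to unbiased or summation protocols can be dropped. We replace the uniform distribution by the one used in fingerprinting arguments. Inequality (7) below is a version of the fingerprinting lemma [8].

**Theorem 2.** *Every $(\varepsilon,\delta)$-private protocol with error at most $\Delta\le n^2/6$ satisfies*
$$k\ln(en)+\varepsilon+1\ \ge\ \frac d2\left(\frac n{72(n+\Delta)}-4\delta\right).$$
*In particular, $(*)$ holds for every analyzer if also $\varepsilon\le1$, $\Delta=O(d/\varepsilon^2)$ and $\delta\le n/(576(n+\Delta))$.*

*Proof.* Draw $\mu$ uniformly from $[-d^{-1/2},d^{-1/2}]^d$. Given $\mu$, draw independent inputs $V_i\in\{\pm d^{-1/2}\}^d$ with independent coordinates and mean $\mu$. Let $M_i=\mathcal R(V_i)$, and put
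$$S=\sum_iV_i,\qquad g_\mu(M_i)=\mathbb E[V_i-\mu\mid M_i,\mu],\qquad\rho=\mathbb E\|g_\mu(M_1)\|^2.$$

*Privacy makes $\rho$ small.* Condition on $\mu$. Let $u(m)$ be a unit vector in the direction of $g_\mu(m)$, chosen arbitrarily if $g_\mu(m)=0$. For each fixed $m$, Hoeffding's inequality gives
$$\Pr[\langle u(m),V_1-\mu\rangle>\sqrt t\,]\le e^{-dt/2}.$$
Let $Z=\max(0,\langle u(M_1),V_1-\mu\rangle)$, so that $0\le Z\le2$. The lemma gives $\Pr[Z^2>t]\le Ke^{-dt/2}+\delta$. Also $\|g_\mu(M_1)\|\le\mathbb E[Z\mid M_1,\mu]$. By Jensen's inequality, after averaging over $\mu$,
$$\rho\le\mathbb EZ^2\le4\delta+\int_0^\infty\min(1,Ke^{-dt/2})\,dt=4\delta+\frac{2(1+\ln K)}d .$$

*Accuracy makes $\rho$ large.* A coin with uniformly random bias that shows $h$ heads in $n$ tosses has posterior mean bias $(h+1)/(n+2)$. Applied to each coordinate, this gives $\mathbb E[\mu\mid V_1,\dots,V_n]=S/(n+2)$. Since $\mathbb E\|\mu\|^2=1/3$, we have $\mathbb E\|S\|^2=n(n+2)/3$.

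Given the inputs, $A$ is independent of $\mu$. Moreover, $\mathbb E\langle\mu,S-n\mu\rangle=0$ and $2\langle A,S\rangle\ge\|S\|^2-\|A-S\|^2$. Therefore
$$\mathbb E\langle A-n\mu,\,S-n\mu\rangle=\frac{2\,\mathbb E\langle A,S\rangle}{n+2}\ge\frac n3-\frac{\Delta}{n+2}\ge\frac n6.\tag{7}$$

By conditioning on $\mu$ and $M_1,\dots,M_n$, we may replace $S-n\mu$ on the left by $\sum_ig_\mu(M_i)$. Its terms are independent and centered given $\mu$, so its second moment is $n\rho$. We also have
$$\mathbb E\|A-n\mu\|^2\le2\,\mathbb E\|A-S\|^2+2\,\mathbb E\|S-n\mu\|^2\le2(\Delta+n).$$
Cauchy–Schwarz now gives $(n/6)^2\le2(\Delta+n)\,n\rho$, that is, $\rho\ge n/(72(n+\Delta))$. Comparing the two bounds on $\rho$ proves the theorem. ∎
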